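# A Pigeonhole Proof of the Asymptotically Optimal Inapproximability of Maxmin $k$-Cut Reconfiguration

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Maxmin $k$-Cut Reconfiguration, one $k$-coloring of a graph must be changed into another, one vertex at a time, while the fraction of bichromatic edges stays as large as possible. Hirahara and Ohsaka (ICALP 2025) showed that the best approximation factor for this problem is $1-\Theta(\frac1k)$. We give a short proof of both halves of their theorem.

The PSPACE-hardness follows by a direct reduction from bounded-occurrence 3-SAT Reconfiguration, in which one use of the pigeonhole principle replaces the analysis of their stripe test. For large $k$, the reduction also has perfect completeness and outputs simple graphs of degree $O(k)$. The algorithm is greedy, needs no concentration inequality, and improves the factor on simple graphs from $1-\frac2k$ to $1-\frac1k-\gamma$ for any $\gamma>0$.

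## 1 Introduction

A *reconfiguration problem* asks whether two solutions of a combinatorial problem are connected by small changes that never leave the set of solutions. Many such problems are PSPACE-complete. Ito et al. [IDH+11] proposed approximate versions, in which the intermediate solutions may be imperfect and the worst of them is to be made as good as possible. Constant-factor PSPACE-hardness is now known for many of these, thanks to the *Probabilistically Checkable Reconfiguration Proof* (PCRP) theorem [HO24, GKMRW25]. Finding the right factor requires further work for each problem.

### 1.1 Coloring Reconfiguration and Its Approximation

In $k$-Coloring Reconfiguration, the solutions are the proper $k$-colorings of a graph, and a step recolors one vertex. The problem is in P for $k\le3$ [CHJ11] and PSPACE-complete for $k\ge4$ [BC09]. Its approximate version admits improper colorings.

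> **Maxmin $k$-Cut Reconfiguration**
>
> **Input:** a graph and two $k$-colorings $f_{\mathsf{start}},f_{\mathsf{end}}$.
>
> **Output:** a sequence of single-vertex recolorings leading from $f_{\mathsf{start}}$ to $f_{\mathsf{end}}$.
>
> **Goal:** make the smallest fraction of bichromatic edges along the way as large as possible.

Hirahara and Ohsaka [HO25a] proved that a $(1-\Omega(\frac1k))$-factor approximation is PSPACE-hard, and that a $(1-\frac2k)$-factor approximation on simple graphs takes polynomial time. We know of no other proof.

Their reduction passes from 3-SAT through Nondeterministic Constraint Logic, 4-Cut, 6-Cut and 2-Cut before it reaches $k$-Cut. For $k\ge10^3$, the last step encodes each bit as a striped coloring of a $k\times k$ grid and checks it with three verifiers, one of which needs a long case analysis. Smaller $k$ are treated with expanders. Their algorithm is analyzed with read-$k$ Chernoff bounds and then derandomized.

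### 1.2 Our Results

We reprove both results by elementary arguments, in somewhat stronger forms.

**Theorem 1.1** (informal; see Theorem 6.1). *There are universal constants $0<\delta_c<\delta_s<1$ such that, for each $k\ge2$, the following two kinds of instances are PSPACE-hard to tell apart.*

- *(Completeness) Some reconfiguration sequence never has more than a $\frac{\delta_c}{k}$-fraction of monochromatic edges.*
- *(Soundness) Each reconfiguration sequence at some point has more than a $\frac{\delta_s}{k}$-fraction of monochromatic edges.*

*For all sufficiently large $k$, the graph can be taken to be simple and $\delta_c$ can be replaced by $0$.*

**Theorem 1.2** (informal; see Theorem 7.1). *For each $k\ge2$ and $\gamma>0$, Maxmin $k$-Cut Reconfiguration on simple graphs has a deterministic $(1-\frac1k-\gamma)$-factor approximation algorithm.*

The only outside result we use is the gap hardness of bounded-occurrence 3-SAT Reconfiguration (Theorem 5.1). It involves neither colorings nor $k$, and it also underlies the chain of reductions in [HO25a].

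### 1.3 Organization

Sections 2 and 3 explain the ideas, and Section 4 discusses earlier work. Section 5 gives the definitions. Section 6 proves Theorem 1.1, with the gadget for bounded $k$ in Appendix A. Section 7 proves Theorem 1.2.

### 1.4 Notations

We write $[k]=\{1,\dots,k\}$. Graphs are undirected and loopless. They may have parallel edges unless called simple, and edges and degrees are counted with multiplicity. For a coloring $f$ and a vertex set $X$, $f(X)$ is the set of colors used on $X$.

## 2 Overview of the Hardness Proof

We start from a classical way of writing a 3-CNF formula as a list coloring instance. Each literal is a color. A vertex $v_x$ selects the *false* literal among $x$ and $\bar x$, a vertex $v_C$ selects a *true* literal of the clause $C$, and $v_C$ is adjacent to $v_x$ when $x$ occurs in $C$. If the formula has $m$ clauses and bounded occurrence, then $k$ colors can be shared among the literals so that each color appears in only $O(m/k)$ lists.

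On a No instance, any sequence that respects the lists is forced to have $\Omega(m)$ monochromatic edges at some point. For a gap of $\Omega(\frac1k)$, we must therefore enforce the lists with $O(km)$ edges.

### 2.1 Failed Attempt: Private or Shared Cliques

The usual way to enforce a list is to add a $k$-clique of *anchors*, one per color, and to join the vertex to the anchors outside its list. A private clique for each vertex takes $\Theta(k^2m)$ edges, which is too many.

A single shared clique fits the budget if its edges have multiplicity $O(m/k)$. But then two anchors can take the same color at a cost of only $O(m/k)$. This frees a color that all clause vertices can use at once.

### 2.2 Our Reduction

We share each clique among a group of vertices with *pairwise disjoint* lists, and we join the members of the group to each other. The new edges are harmless when the lists are respected. Only $O(m/k)$ groups are needed, each with $O(k^2)$ edges.

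Suppose that $r$ members of a group disobey their lists. Together with the anchors they are $k+r$ vertices in $k$ colors, so at least $r$ pairs of them have equal colors. Each such pair is an edge. Thus the cost is at least one edge per disobedient vertex, however the anchors are colored.

## 3 Overview of the Approximation Algorithm

As in [HO25a], we move from both ends to a common coloring $F$. If $F$ were random, then at any fixed time an edge with a recolored endpoint would be monochromatic with probability $\frac1k$.

It suffices to match this expectation at a constant number of checkpoints. The errors at the checkpoints form a vector, which we keep short by choosing the colors of $F$ greedily. Recoloring the vertices in order of degree makes each choice responsible for at most $\sqrt{2|E|}$ edges, so the total error is $O(|E|^{3/4})$.

## 4 Related Work

### 4.1 Sources of Our Techniques

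The list coloring instance of Section 2 is classical; see, e.g., Jansen and Scheffler [JS97]. Anchor cliques are used in exact reconfiguration by Bonsma and Cereceda [BC09] and Wrochna [Wro18]. What we add is the grouping of Section 2.2 and its analysis. The gadget of Appendix A is a variant of the triangle gadget that reduces Not-All-Equal SAT to Max Cut; see, e.g., [PY91].

Passing through a random-looking solution, and moving high-degree vertices closest to it, are taken from [HO25a], which builds on [GKMRW25]. Ordering by degree is a device of Chiba and Nishizeki [CN85]. Greedy vector balancing is a textbook argument [AS16].

### 4.2 Approximability of Max $k$-Cut

The threshold for Max $k$-Cut is also $1-\Theta(\frac1k)$. The hardness is due to Kann, Khanna, Lagergren and Panconesi [KKLP97], who split the colors into pairs, as we do. Guruswami and Sinop [GS13] obtained perfect completeness. As explained in [HO25a, Section 2.1], these reductions give only a gap of $O(k^{-2})$ for reconfiguration.

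### 4.3 Approximability of Other Reconfiguration Problems

Ohsaka [Ohs23] gave gap-preserving reductions among many reconfiguration problems, under a hypothesis that was later proved in [HO24, GKMRW25]. Hirahara and Ohsaka have since found the asymptotic threshold for E$k$-SAT Reconfiguration [HO25b] and the optimal PSPACE-hardness factor for $q$-CSP Reconfiguration [HO26].

## 5 Preliminaries

### 5.1 Maxmin $k$-Cut Reconfiguration

A *$k$-coloring* of $G=(V,E)$ is any map $f\colon V\to[k]$. An edge is *monochromatic* if its endpoints have the same color, and *bichromatic* otherwise. Let $\mathsf{val}_G(f)$ be the fraction of bichromatic edges. The coloring is *proper* if this fraction is $1$.

A *reconfiguration sequence* $\mathscr F$ is a sequence of colorings in which consecutive ones differ on at most one vertex. Put $\mathsf{val}_G(\mathscr F)=\min_{f\in\mathscr F}\mathsf{val}_G(f)$, and let $\mathsf{opt}_G(f_{\mathsf{start}}\leftrightsquigarrow f_{\mathsf{end}})$ be its maximum over all sequences from $f_{\mathsf{start}}$ to $f_{\mathsf{end}}$. The promise problem Gap$_{c,s}$ $k$-Cut Reconfiguration is to decide whether this optimum is at least $c$ or less than $s$.

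### 5.2 Bounded-occurrence 3-SAT Reconfiguration

Reconfiguration sequences of truth assignments are defined in the same way. The next statement is [Ohs23, Theorem 3.1], whose hypothesis is proved in [HO24, Theorem 6.1] and [GKMRW25, Theorem 1].

**Theorem 5.1.** *There are constants $B\in\mathbb N$ and $\varepsilon\in(0,1)$ for which the following promise problem is PSPACE-hard. The input is a CNF formula $\varphi$ with $m$ clauses of three distinct literals each, in which every variable occurs at most $B$ times, and two satisfying assignments $\sigma_{\mathsf{start}},\sigma_{\mathsf{end}}$.*

- *(Yes) Some reconfiguration sequence from $\sigma_{\mathsf{start}}$ to $\sigma_{\mathsf{end}}$ consists of satisfying assignments.*
- *(No) Every reconfiguration sequence from $\sigma_{\mathsf{start}}$ to $\sigma_{\mathsf{end}}$ contains an assignment violating more than $\varepsilon m$ clauses.*

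We fix such $B$ and $\varepsilon$. Deleting tautological clauses and unused variables preserves both cases. So each clause has three distinct variables, and the number $n$ of variables is at most $3m$. Formulas of bounded size can be decided by exhaustive search, so for each fixed $k$ we also assume that $n\ge k$ and $m\ge22B/\varepsilon$.

## 6 PSPACE-hardness of $(1-\Omega(\frac1k))$-factor Approximation

**Theorem 6.1.** *There are universal constants $0<\delta_c<\delta_s<1$ and $k_0$ such that the following hold.*

1. *For every $k\ge2$, Gap$_{1-\delta_c/k,\,1-\delta_s/k}$ $k$-Cut Reconfiguration is PSPACE-hard on graphs of maximum degree $O(k)$.*
2. *For every $k\ge k_0$, Gap$_{1,\,1-\delta_s/k}$ $k$-Cut Reconfiguration is PSPACE-hard on simple graphs of maximum degree $O(k)$.*

*Hence, for every $k\ge2$, approximating Maxmin $k$-Cut Reconfiguration within a factor of $1-\frac{\delta_s-\delta_c}{k}$ is PSPACE-hard.*

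### 6.1 Outline of the Proof of Theorem 6.1

We give two polynomial-time reductions, each mapping an instance of Theorem 5.1 to an instance $(H,f_{\mathsf{start}},f_{\mathsf{end}})$. The first is the main one. The second, proved in Appendix A, is needed for only finitely many $k$.

**Lemma 6.2.** *For $k\ge k_0:=8B+4$, there is a reduction in which $H$ is simple, has maximum degree $O(k)$, and has at most $100(B+1)km$ edges, such that:*

- *in the Yes case, some reconfiguration sequence from $f_{\mathsf{start}}$ to $f_{\mathsf{end}}$ consists of proper $k$-colorings;*
- *in the No case, every reconfiguration sequence between them contains a $k$-coloring with more than $\frac{\varepsilon m}{B(B+1)}$ monochromatic edges.*

**Lemma 6.3.** *For $k\ge2$, there is a reduction in which $H$ has maximum degree $O(k)$ and at most $5\binom{k+10}{2}m$ edges, such that:*

- *in the Yes case, some reconfiguration sequence from $f_{\mathsf{start}}$ to $f_{\mathsf{end}}$ never has more than $(4+\frac\varepsilon2)m$ monochromatic edges;*
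- *in the No case, every reconfiguration sequence between them contains a $k$-coloring with more than $(4+\varepsilon)m$ monochromatic edges.*

*Proof of Theorem 6.1.* Let $\delta=\frac{\varepsilon}{100B(B+1)^2}$, fix an integer $K\ge\max\{5\binom{k_0+10}{2},\,5/\delta\}$, and put
$$\delta_c=\frac{4+\varepsilon/2}{K},\qquad \delta_s=\frac{4+\varepsilon}{K}<\delta .$$

For $k\ge k_0$, Lemma 6.2 gives optimum $1$ in the Yes case and less than $1-\delta/k$ in the No case. This proves both items for these $k$.

For $k<k_0$, apply Lemma 6.3 and add isolated edges until there are exactly $Kkm$ edges. Color the ends of each new edge $1$ and $2$, in the same way in $f_{\mathsf{start}}$ and $f_{\mathsf{end}}$. Both conclusions of the lemma remain true, and dividing by $Kkm$ gives item 1.

Finally, $\frac{1-\delta_s/k}{1-\delta_c/k}\le1-\frac{\delta_s-\delta_c}{k}$. ∎

In both reductions, $H$ has two vertices $v_x$ and $a_x$ for each variable $x$. We decode a $k$-coloring $f$ to the assignment $\mathsf{dec}(f)$ in which
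$$x\text{ is true}\iff f(v_x)\ne f(a_x).$$
Recoloring one vertex changes at most one variable of $\mathsf{dec}(f)$, which gives the following.

**Observation 6.4.** *Suppose that $\mathsf{dec}(f_{\mathsf{start}})=\sigma_{\mathsf{start}}$ and $\mathsf{dec}(f_{\mathsf{end}})=\sigma_{\mathsf{end}}$. In the No case, every reconfiguration sequence from $f_{\mathsf{start}}$ to $f_{\mathsf{end}}$ contains some $f$ such that $\mathsf{dec}(f)$ violates more than $\varepsilon m$ clauses.*

### 6.2 Blocks

Let $A$ be a set of $k$ vertices, called *anchors*. Let $S$ be a set of further vertices, called *selectors*, each with a *list* $L(v)\subseteq A$. The *block* on $A\cup S$ is the complete graph minus the edges $va$ with $v\in S$ and $a\in L(v)$. A selector $v$ is *stray* under a $k$-coloring $f$ if $f(v)\notin f(L(v))$.

**Lemma 6.5.** *Under any $k$-coloring, a block has at least as many monochromatic edges as stray selectors.*

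*Proof.* Let $U$ be the set of stray selectors, and suppose that color $\alpha$ appears $r_\alpha$ times on $A\cup U$. The number of equally colored pairs in $A\cup U$ is
$$\sum_{\alpha\in[k]}\binom{r_\alpha}{2}\ \ge\ \sum_{\alpha\in[k]}(r_\alpha-1)\ =\ |U|.$$
Each of these pairs is an edge, because a stray selector differs in color from every anchor on its list. ∎

### 6.3 Putting the Blocks Together: Proof of Lemma 6.2

**Reduction.** Create an anchor $a_\ell$ for each of the $2n$ literals $\ell$. Create a selector $v_x$ for each variable $x$ and a selector $v_C$ for each clause $C$, with lists
$$L(v_x)=\{a_x,a_{\bar x}\},\qquad L(v_C)=\{a_\ell:\ell\in C\}.$$
Each anchor is on at most $B+1$ lists.

*Step 1: Give each anchor $a$ a home color $c(a)\in[k]$.* A variable shares a clause with at most $2B$ others. So we can greedily partition the variables into $2B+1$ sets, none containing two variables of one clause. Cut each set into pieces of size $\lceil4n/k\rceil\le5n/k$ and at most one smaller piece. There are at most $\frac k4+2B+1\le\frac k2$ pieces in all. For $x$ in the $i$th piece, put $c(a_x)=2i-1$ and $c(a_{\bar x})=2i$. Then:

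- **(P1)** the six literals over the variables of any clause have anchors of distinct home colors;
- **(P2)** at most $5n/k$ of the anchors $a_\ell$ have any given home color.

*Step 2: Group the selectors.* Two selectors $v,w$ *clash* if $c(L(v))\cap c(L(w))\ne\emptyset$. By (P2), a selector clashes with at most $3\cdot\frac{5n}{k}\cdot(B+1)$ selectors, itself included. So we can greedily partition the selectors into at most $15(B+1)n/k$ *groups*, with no clash between distinct members of a group.

*Step 3: Add the edges.* For each group $S$, the anchors on the lists of $S$ have distinct home colors. Add a fresh anchor for each missing home color, obtaining a set $A_S$ of $k$ anchors, and form the block on $A_S\cup S$. Let $H$ be the simple graph whose edges are those of the blocks, together with an *incidence edge* $v_Cv_x$ whenever $x$ occurs in $C$. Since $v_C$ and $v_x$ clash, no incidence edge lies in a block.

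The lists in a group are disjoint and have size at least $2$. So a block has at most $3k/2$ vertices and at most $2k^2$ edges, and
$$|E(H)|\le\frac{15(B+1)n}{k}\cdot2k^2+3m\le100(B+1)km.$$
Each vertex lies in at most $B+1$ blocks, so the maximum degree is $O(k)$.

Say that a coloring *represents* a satisfying assignment $\sigma$ if:

- every anchor has its home color;
- every $v_x$ has color $c(a_\ell)$, where $\ell\in\{x,\bar x\}$ is the literal that is false under $\sigma$;
- every $v_C$ has color $c(a_\ell)$ for some $\ell\in C$ that is true under $\sigma$.

Such a coloring decodes to $\sigma$. Let $f_{\mathsf{start}}$ and $f_{\mathsf{end}}$ be any colorings representing $\sigma_{\mathsf{start}}$ and $\sigma_{\mathsf{end}}$.

**Correctness.** Lemma 6.2 follows from Observation 6.4 and the next two claims.

**Claim 6.6** (Completeness). *In the Yes case, $f_{\mathsf{start}}$ and $f_{\mathsf{end}}$ are joined by a reconfiguration sequence of proper colorings.*

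*Proof.* Every representing coloring is proper. In a block, the anchors have distinct colors, each selector has the color of an anchor on its own list, and the lists are disjoint. On an incidence edge $v_Cv_x$, one end has the color of a true literal and the other that of a false literal. Both literals are over the variables of $C$, so the colors differ by (P1).

Two colorings representing the same assignment are joined through representing colorings, by recoloring the vertices $v_C$ one at a time.

Now let $\sigma,\sigma'$ be satisfying assignments that differ only on $x$. Every clause has a literal that is true under both, since otherwise it would contain both $x$ and $\bar x$. Using such a literal for each $v_C$, we get colorings representing $\sigma$ and $\sigma'$ that differ only on $v_x$. We can therefore follow the whole sequence from $\sigma_{\mathsf{start}}$ to $\sigma_{\mathsf{end}}$. ∎

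**Claim 6.7** (Soundness). *If a $k$-coloring $f$ of $H$ has $\mu$ monochromatic edges, then $\mathsf{dec}(f)$ violates at most $B(B+1)\mu$ clauses.*

*Proof.* Write $\mu=\mu_1+\mu_2$, where $\mu_1$ counts block edges and $\mu_2$ counts incidence edges. An edge lies in at most $B+1$ blocks, so by Lemma 6.5 at most $(B+1)\mu_1$ selectors are stray. Discard each clause $C$ for which $v_C$, or $v_x$ for a variable $x$ of $C$, is stray. This discards at most $B(B+1)\mu_1$ clauses.

Let $C$ be a remaining clause violated by $\mathsf{dec}(f)$. Since $v_C$ is not stray, $f(v_C)=f(a_\ell)$ for some $\ell\in C$, and $\ell$ is false. Let $x$ be the variable of $\ell$.

- If $\ell=x$, then $x$ is false, so $f(v_x)=f(a_x)$.
- If $\ell=\bar x$, then $x$ is true, so $f(v_x)\ne f(a_x)$. Since $v_x$ is not stray, $f(v_x)=f(a_{\bar x})$.

In both cases the incidence edge $v_Cv_x$ is monochromatic. So at most $\mu_2$ of the remaining clauses are violated. ∎

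**Remark 6.8.** Unless P = PSPACE, hardness with perfect completeness is impossible for $k\le3$ [CHJ11]. It also requires degree $\Omega(k)$, because any two proper $k$-colorings of a simple graph of maximum degree at most $k-2$ are connected [Jer95].

## 7 Deterministic $(1-\frac1k-\gamma)$-factor Approximation Algorithm

**Theorem 7.1.** *Let $k\ge2$ and $\gamma\in(0,\frac12]$. Given a simple graph $G=(V,E)$ and $k$-colorings $f_{\mathsf{start}},f_{\mathsf{end}}$, one can find in deterministic polynomial time a reconfiguration sequence $\mathscr F$ between them with*
$$\mathsf{val}_G(\mathscr F)\ge\left(1-\tfrac1k-\gamma\right)\mathsf{opt}_G(f_{\mathsf{start}}\leftrightsquigarrow f_{\mathsf{end}}).$$
*If $|E|$ is at least a constant $m_0(\gamma)$, the optimum can be replaced by $\min\{\mathsf{val}_G(f_{\mathsf{start}}),\mathsf{val}_G(f_{\mathsf{end}})\}$.*

Taking $\gamma=\frac1k$ gives the factor $1-\frac2k$. The corresponding factor in [HO25a, Theorem 7.1] is $(1-\frac1k-\gamma)^2$. With either factor, the comparison with the endpoints needs a size condition: for $k=2$, swapping the colors on a single edge has optimum $0$.

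### 7.1 Outline of the Proof of Theorem 7.1

In this section $n=|V|$ and $m=|E|$. We reduce the theorem to a bound with additive error.

**Lemma 7.2.** *Let $R$ be a positive integer, and let $G$ be simple with $m\ge2R^4(4R+2)^2$. For any $k$-colorings $f,g$, one can find in deterministic polynomial time a reconfiguration sequence from $f$ to $g$ of value at least*
$$\left(1-\tfrac1k\right)\min\{\mathsf{val}_G(f),\mathsf{val}_G(g)\}-\tfrac2R.$$

*Proof of Theorem 7.1.* Put $R=\lceil4/\gamma\rceil$ and $m_0=2R^4(4R+2)^2$. If $m<m_0$, only a bounded number of vertices are non-isolated, and exhaustive search finds an optimal sequence.

Otherwise, starting from $f_{\mathsf{start}}$, recolor single vertices as long as this increases the value. After at most $m$ steps we reach a coloring $f$ in which at most a $\frac1k$-fraction of the edges at each vertex are monochromatic. Thus $\mathsf{val}_G(f)\ge\frac12$. Obtain $g$ from $f_{\mathsf{end}}$ in the same way, and join $f$ to $g$ by Lemma 7.2.

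Since $\frac2R\le\gamma\min\{\mathsf{val}_G(f),\mathsf{val}_G(g)\}$, the whole sequence has value at least $(1-\frac1k-\gamma)\min\{\mathsf{val}_G(f_{\mathsf{start}}),\mathsf{val}_G(f_{\mathsf{end}})\}$. This minimum is an upper bound on the optimum. ∎

### 7.2 Choosing the Middle Coloring: Proof of Lemma 7.2

**The sequence.** Order the vertices $u_1,\dots,u_n$ by nondecreasing degree. Let $d_i$ be the number of neighbors $u_j$ of $u_i$ with $j>i$. Each of these $d_i$ vertices has degree at least $d_i$, so $d_i^2\le2m$. As $\sum_id_i=m$,
$$\sum_i d_i^2\le m\sqrt{2m}.\tag{7.1}$$

We will choose a coloring $F$. For $h\in\{f,g\}$ and $0\le t\le n$, let $h_t$ agree with $F$ on $u_1,\dots,u_t$ and with $h$ elsewhere. The output is
$$f=f_0,\ f_1,\ \dots,\ f_n=F=g_n,\ \dots,\ g_1,\ g_0=g.$$

**Checkpoints.** Let $D_t\in[0,2m]$ be the total degree of $u_1,\dots,u_t$. Classify the times $t$ by the value of $\lfloor RD_t/m\rfloor$, and let $T$ consist of the first time in each class. Then $|T|\le2R+1$.

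If $s$ and $t$ are in the same class, then $h_s$ and $h_t$ differ only on vertices of total degree less than $m/R$. So it suffices to achieve
$$\mathsf{val}_G(h_t)\ge\left(1-\tfrac1k\right)\mathsf{val}_G(h)-\tfrac1R\qquad\text{for all }(h,t)\in\{f,g\}\times T.\tag{7.2}$$

**The greedy choice.** We fix $F(u_i)$ for $i=n,n-1,\dots,1$. When $u_i$ is reached, $h_t(u_j)$ is known for all $j>i$ and all $h,t$. For each color $\alpha$, define a vector $z_{i,\alpha}$ indexed by $\{f,g\}\times T$:
$$z_{i,\alpha}(h,t)=\begin{cases}\bigl|\{j>i: u_iu_j\in E,\ h_t(u_j)=\alpha\}\bigr|-d_i/k&\text{if }i\le t,\\[2pt]0&\text{if }i>t.\end{cases}$$
Its entries are at most $d_i$ in absolute value, and $\sum_{\alpha}z_{i,\alpha}=0$. Hence some $z_{i,\alpha}$ has nonpositive inner product with $\sum_{j>i}z_{j,F(u_j)}$. Let $F(u_i)$ be such a color $\alpha$.

Each choice increases the squared Euclidean norm of the running sum by at most $\|z_{i,F(u_i)}\|^2$. By (7.1) and the assumption on $m$, the final sum $z=\sum_iz_{i,F(u_i)}$ satisfies
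$$\|z\|^2\le2|T|\sum_id_i^2\le(4R+2)\,m\sqrt{2m}\le(m/R)^2.$$

Fix $(h,t)\in\{f,g\}\times T$. There are $e_t=\sum_{i\le t}d_i$ edges that meet $\{u_1,\dots,u_t\}$. Under $h_t$, exactly $e_t/k+z(h,t)$ of them are monochromatic, so at least $(1-\frac1k)e_t-\frac mR$ are bichromatic. The other edges are colored as under $h$; say $b$ of them are bichromatic. Since $e_t+b\ge m\cdot\mathsf{val}_G(h)$, inequality (7.2) follows. ∎

## A Omitted Proof in Section 6

### A.1 Proof of Lemma 6.3

**Reduction.** Create vertices $a_\ell$, $v_x$ and $v_C$ for all literals, variables and clauses. For each clause $C$, also create $k$ private vertices $p_{C,1},\dots,p_{C,k}$. A *heavy edge* means five parallel edges. The *gadget* of $C=\ell_1\vee\ell_2\vee\ell_3$ has the following edges, where $x$ ranges over the variables of $C$:

- heavy edges between all pairs among $p_{C,1},\dots,p_{C,k}$;
- heavy edges from $v_x$ to $p_{C,j}$ for all $j\ge2$;
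- heavy edges from each of $a_x$, $a_{\bar x}$, $v_C$ to $p_{C,j}$ for all $j\ge3$;
- a heavy edge between $a_x$ and $a_{\bar x}$;
- an ordinary 5-clique on $Q_C=\{a_{\ell_1},a_{\ell_2},a_{\ell_3},p_{C,1},v_C\}$.

Let $H$ be the edge-disjoint union of the gadgets. A gadget has $k+10$ vertices and edge multiplicity at most $5$, and each vertex lies in at most $B$ gadgets. This gives the bounds on size and degree.

A 5-clique colored with at most two colors has $4$ monochromatic edges if the split is $2+3$, and at least $6$ otherwise.

For a satisfying assignment $\sigma$, define a coloring $f_\sigma$ as follows:

- $p_{C,j}$ has color $j$, and $v_x$ has color $1$;
- $a_\ell$ has color $2$ if $\ell$ is true, and color $1$ otherwise;
- $v_C$ has color $2$ if $C$ has exactly one true literal, and color $1$ otherwise.

Then $\mathsf{dec}(f_\sigma)=\sigma$. Put $f_{\mathsf{start}}=f_{\sigma_{\mathsf{start}}}$ and $f_{\mathsf{end}}=f_{\sigma_{\mathsf{end}}}$.

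**Completeness.** Under $f_\sigma$, all heavy edges are bichromatic and each $Q_C$ is split $2+3$. So each gadget has exactly $4$ monochromatic edges.

Let $\sigma,\sigma'$ be satisfying assignments that differ only on $x$. Pass from $f_\sigma$ to $f_{\sigma'}$ by recoloring the differing vertices one at a time. Only the gadgets of the at most $B$ clauses involving $x$ are affected. In each of them, only the $10$ edges of $Q_C$ and the $5$ edges between $a_x$ and $a_{\bar x}$ can be monochromatic. The total therefore never exceeds $4m+11B\le(4+\frac\varepsilon2)m$.

**Soundness.** By Observation 6.4, it suffices to show that under any $k$-coloring $f$, the gadget of $C$ has at least $4$ monochromatic edges, and at least $5$ if $\mathsf{dec}(f)$ violates $C$.

This is clear if one of its heavy edges is monochromatic, so suppose that none is. Renaming the colors does not change $\mathsf{dec}(f)$, so we may assume that $f(p_{C,j})=j$ for all $j$. The heavy edges then force $f(v_C)\in\{1,2\}$ and, for each variable $x$ of $C$,
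$$f(v_x)=1,\qquad\{f(a_x),f(a_{\bar x})\}=\{1,2\}.$$
Thus $Q_C$ uses at most two colors and has at least $4$ monochromatic edges.

Moreover, a literal $\ell\in C$ is false under $\mathsf{dec}(f)$ exactly when $f(a_\ell)=1$. If $C$ is violated, then $a_{\ell_1},a_{\ell_2},a_{\ell_3},p_{C,1}$ all have color $1$, which gives at least $6$ monochromatic edges. ∎

## References

Theorem and section numbers refer to the arXiv versions where these are listed.

[AS16] N. Alon and J. H. Spencer. *The Probabilistic Method*. Wiley, 2016.

[BC09] P. Bonsma and L. Cereceda. Finding paths between graph colourings: PSPACE-completeness and superpolynomial distances. *Theor. Comput. Sci.* 410(50), 2009.

[CHJ11] L. Cereceda, J. van den Heuvel, and M. Johnson. Finding paths between 3-colorings. *J. Graph Theory* 67(1), 2011.

[CN85] N. Chiba and T. Nishizeki. Arboricity and subgraph listing algorithms. *SIAM J. Comput.* 14(1), 1985.

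[GKMRW25] V. Guruswami, Karthik C. S., P. Manurangsi, X. Ren, and K. Wu. On inapproximability of reconfiguration problems: PSPACE-hardness and some tight NP-hardness results. arXiv:2312.17140.

[GS13] V. Guruswami and A. K. Sinop. Improved inapproximability results for maximum $k$-colorable subgraph. *Theory Comput.* 9, 2013.

[HO24] S. Hirahara and N. Ohsaka. Probabilistically checkable reconfiguration proofs and inapproximability of reconfiguration problems. STOC 2024. arXiv:2401.00474.

[HO25a] S. Hirahara and N. Ohsaka. Asymptotically optimal inapproximability of Maxmin $k$-Cut Reconfiguration. ICALP 2025. arXiv:2410.03416.

[HO25b] S. Hirahara and N. Ohsaka. Asymptotically optimal inapproximability of E$k$-SAT Reconfiguration. arXiv:2508.00276.

[HO26] S. Hirahara and N. Ohsaka. Optimal PSPACE-hardness of approximating $q$-CSP Reconfiguration. arXiv:2607.28099.

[IDH+11] T. Ito, E. D. Demaine, N. J. A. Harvey, C. H. Papadimitriou, M. Sideri, R. Uehara, and Y. Uno. On the complexity of reconfiguration problems. *Theor. Comput. Sci.* 412(12–14), 2011.

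[Jer95] M. Jerrum. A very simple algorithm for estimating the number of $k$-colorings of a low-degree graph. *Random Struct. Algorithms* 7(2), 1995.

[JS97] K. Jansen and P. Scheffler. Generalized coloring for tree-like graphs. *Discrete Appl. Math.* 75(2), 1997.

[KKLP97] V. Kann, S. Khanna, J. Lagergren, and A. Panconesi. On the hardness of approximating Max $k$-Cut and its dual. *Chicago J. Theor. Comput. Sci.*, 1997.

[Ohs23] N. Ohsaka. Gap preserving reductions between reconfiguration problems. STACS 2023. arXiv:2212.04207.

[PY91] C. H. Papadimitriou and M. Yannakakis. Optimization, approximation, and complexity classes. *J. Comput. Syst. Sci.* 43(3), 1991.

[Wro18] M. Wrochna. Reconfiguration in bounded bandwidth and treedepth. *J. Comput. Syst. Sci.* 93, 2018.
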